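\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\sm}[4]{\big(\begin{smallmatrix}#1 & #2 \\ #3 & #4\end{smallmatrix}\big)}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
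\numberwithin{equation}{subsection}

\title[The Eisenstein ideal modulo its square]{The Eisenstein ideal modulo its square in squarefree level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Wake and Wang-Erickson on Eisenstein Hecke algebras of weight two and squarefree level: the complete intersection property, the description of $I/I^2$ for the Eisenstein ideal $I$, and the formula for the number of generators of $I$. The proof works with the Galois representations of eigenforms and uses no deformation theory. The number of generators is read off from one entry of a $2\times 2$ matrix identity. An appendix recovers the corresponding $R=\bT$ theorems.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mazur showed in \cite{Maz77} that the Eisenstein ideal of prime level is locally principal, and that the cuspidal Hecke algebra is Gorenstein at Eisenstein primes. Both statements can fail in squarefree level. For certain Atkin--Lehner signs, Wake and Wang-Erickson \cite{WWE21} found what replaces them, and deduced a conjecture of Ribet on the failure of multiplicity one for $J_0(N)$. In this paper, we give a short proof of their structure theorems.

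\subsection{Setup}
Let $p>3$ be a prime and let $N=\ell_0\ell_1\cdots\ell_r$ be a product of distinct primes, one of which may be $p$. Let $\epsilon=(\epsilon_0,\dots,\epsilon_r)$ be a tuple of signs, not all equal to $1$.

\subsubsection{The Hecke algebra}
There is one Eisenstein series $E$ of weight $2$ on $\Gamma_0(N)$ with $a_1(E)=1$ on which each Atkin--Lehner involution $w_{\ell_i}$ acts by $\epsilon_i$. It satisfies $T_qE=(q+1)E$ for primes $q\nmid N$, and
\[
a_0(E)=-\frac1{24}\prod_{i=0}^r(1+\epsilon_i\ell_i)
\]
(see \cite[Lem.~2.3.4]{Oht14}). Take the $\Z_p$-algebra generated by these $T_q$ and the $w_{\ell_i}$ on $M_2(\Gamma_0(N);\Q_p)$, and let $\bT$ be its completion at the maximal ideal $\m=(p,\Ann(E))$. The action on $E$ defines $\pi:\bT\onto\Z_p$, and $I=\ker\pi$ is the Eisenstein ideal. We write $\bT^0$ for the cuspidal quotient of $\bT$ and $I^0$ for the image of $I$ in it.

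\subsubsection{The fields $K_i$}
\label{sssec:K}
If $\ell_i\equiv-1\pmod p$, then $K_i$ denotes the degree $p$ extension of $\Q(\zeta_p)$, Galois over $\Q$, with the following properties:
\begin{enumerate}[label=(\alph*), leftmargin=2em]
\item $\Gal(K_i/\Q(\zeta_p))\cong\F_p(-1)$ as a module for $\Gal(\Q(\zeta_p)/\Q)$;
\item $K_i/\Q(\zeta_p)$ is split at the prime above $p$;
\item $K_i/\Q(\zeta_p)$ is unramified away from $\ell_i$.
\end{enumerate}

\subsection{Structure of the Hecke algebra}
The main theorem is the following one, from \cite[\S1.5]{WWE21}.

\begin{thm}[Wake--Wang-Erickson]
\label{thm:main}
Suppose $\epsilon=(-1,1,\dots,1)$. Write $\cS$ for the set of $i\ge1$ with $\ell_i\equiv-1\pmod p$, and $s$ for its size. Put $\delta=1$ if $\ell_0$ splits completely in $\Q(\zeta_p)$ and in every $K_i$ with $i\in\cS$, and $\delta=0$ if not.
\begin{enumerate}[leftmargin=2em]
\item The ring $\bT$ is a complete intersection.
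\item The ring $\bT^0$ is Gorenstein exactly when $I$ is principal.
\item The module $I/I^2$ fits into an exact sequence
\[
0\to\bigoplus_{i=1}^r\Z_p/(\ell_i+1)\to I/I^2\to\Z_p/(\ell_0-1)\to0.
\]
\item A minimal generating set of $I$ has $s+\delta$ elements.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm:ci} gives (1) and (3), and then Lemma \ref{lem:gor} gives (2). For (4), see Theorem \ref{thm:gens}.
\end{proof}

\begin{rem}
Splitting in $\Q(\zeta_p)$ is implicit in \cite{WWE21}, and is a separate condition only when $s=0$. If $s=\delta=0$, then $I=0$ and $\bT^0$ is the zero ring, which we count as Gorenstein.
\end{rem}

The method also proves the two other theorems of \cite[\S1.5]{WWE21}. We state them together.

\begin{thm}[Wake--Wang-Erickson]
\label{thm:two}
Suppose $r=1$, $\epsilon=(-1,-1)$ and $\ell_0\equiv1\pmod p$. For each $i$ with $\ell_i\equiv1\pmod p$, suppose that $\ell_{1-i}$ is not a $p$-th power modulo $\ell_i$.
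\begin{enumerate}[leftmargin=2em]
\item The ring $\bT$ is a complete intersection, and
\[
I^0/(I^0)^2\cong I/I^2\cong(\Z/N\Z)^\times\otimes\Z_p\cong\Z_p/(\ell_0-1)\oplus\Z_p/(\ell_1-1).
\]
For $q\nmid N$, the middle isomorphism sends $T_q-q-1$ to $q\otimes(1-q)$.
\item If $\ell_1\not\equiv1\pmod p$, then no newform of level $N$ belongs to $\bT$. The ideal $I$ is generated by $T_q-q-1$ for any prime $q\nmid N$ that is neither $1$ modulo $p$ nor a $p$-th power modulo $\ell_0$.
\item If $\ell_1\equiv1\pmod p$, then some newform of level $N$ belongs to $\bT$, and $\bT^0$ is not Gorenstein.
\end{enumerate}
\end{thm}
\begin{proof}
See \S\ref{subsec:proof two}.
\end{proof}

In \cite{WWE21}, these results are derived from an isomorphism between $\bT$ and a pseudodeformation ring. We do not need that isomorphism, but we recover it in Appendix \ref{app:R}.

\subsection{Method of proof}
As in \cite{WWE21}, the complete intersection property comes from Wiles's numerical criterion. The argument there has three stages, which we replace as follows.
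\begin{enumerate}[label=(\alph*), leftmargin=2em]
\item They construct a universal Cayley--Hamilton representation with local conditions, and bound its cotangent module by computing Galois cohomology groups. We bound $I/I^2$ itself, using the product $\rho=\sm abcd$ of the representations attached to eigenforms. This requires only generators, which come from Minkowski's theorem for $d$, Kummer theory for $b$, and Herbrand's theorem for $c$.
\item They quote Ohta's theorem on the index of the Eisenstein ideal. We need only one divisibility, and prove it by taking residues at the cusps.
\item To count generators \cite[\S7.1 and App.~B]{WWE21}, they use Tate duality to translate the splitting condition into the vanishing of cup products. One implication then uses Bella\"iche's description of tangent spaces. For the other, they build a first-order deformation and verify that it is flat and satisfies the other local conditions. We replace this whole stage by the relation
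\[
(\ell_0-1)(d_{\gamma_0}-1)\equiv b_{\gamma_0}c_{\sigma_0}\pmod{I^2},
\]
where $\sigma_0$ is a Frobenius and $\gamma_0$ a tame generator at $\ell_0$. Equality in the numerical criterion shows that this relation completes a presentation of $I/I^2$. The coordinates of its right side, modulo $p$, are the Frobenius elements of $\ell_0$ in the fields $K_i$.
\end{enumerate}

\subsection{Relation to earlier work}
Extracting cocycles from matrix entries is Ribet's method \cite{Rib76}; we use it in the form found in \cite[Ch.~1]{BC09}. Calegari and Emerton \cite{CE05} applied the numerical criterion at the Eisenstein series in prime level. Ohta \cite{Oht14} introduced the use of Atkin--Lehner involutions in this problem, and Lemma \ref{lem:cong} is the easier half of his Theorem 3.1.3.

The local identity \eqref{eq:st} is taken from \cite{WWE21}, where it is inspired by \cite{CS19}. The shape of the upper bounds in Lemmas \ref{lem:bound1} and \ref{lem:bound2}, including the choice of generators, is also from \cite{WWE21}, and Lemma \ref{lem:gor} is a known fact that appears there. Related computations with a tame generator occur in work of Deo \cite{Deo}, and Ribet and Wake \cite{RW} argue directly with the product of the representations of eigenforms for a different purpose. What we add is the argument (c), the observation that (a) and (b) then suffice, and the argument for newforms in \S\ref{subsec:proof two}.

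No result of \cite{WWE21} is assumed. The substantial results that we quote are the numerical criterion, Herbrand's theorem, and standard properties of $X_0(N)$, of newforms and their Galois representations, and of finite flat group schemes. Each is stated where it is used.

\subsection{Notation and conventions}
Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $Np\infty$. Let $\kappa$ be the $p$-adic cyclotomic character and $\omega$ its reduction. For each prime $q$, fix a map to $G$ from the local Galois group $G_q$, and let $I_q\subset G_q$ be the inertia group and $\Fr_q\in G_q$ an arithmetic Frobenius. Fix $\iota\in I_p$ with $\kappa(\iota)=-1$.

Put $\sigma_i=\Fr_{\ell_i}$, and choose $\gamma_i\in I_{\ell_i}$ that fixes $\zeta_p$ and moves $\ell_i^{1/p}$. If $\ell_i\ne p$, then $\gamma_i$ topologically generates the maximal pro-$p$ quotient of $I_{\ell_i}$, and we let $\psi_i$ be the unramified character of $G_{\ell_i}$ with
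\[
\psi_i(\sigma_i)=-\epsilon_i\ell_i.
\]

A finite $\Z_p[G_p]$-module is \emph{flat} if it is the generic fiber of a finite flat group scheme over $\Z_p$. This property passes to subquotients and finite direct sums. A profinite module is flat if its finite quotients are. We are in the \emph{flat case} unless $p=\ell_i$ for some $i$ with $\epsilon_i=-1$.

\section{Modular forms}

In this section, we reduce the complete intersection property to an upper bound on $\#I/I^2$, and we set up the Galois representation that will provide the bound.

\subsection{Eigenforms and the Gorenstein condition}
Let $M^\epsilon\subset M_2(\Gamma_0(N);\Q_p)$ be the subspace where $w_{\ell_i}=\epsilon_i$ for all $i$, and let $S^\epsilon$ be its cuspidal part. The Atkin--Lehner group $W\cong(\Z/2\Z)^{r+1}$ permutes the cusps simply transitively. Hence $S^\epsilon$ is the kernel of $a_0$ on $M^\epsilon$, and $M^\epsilon=\Q_pE\oplus S^\epsilon$.

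As $p$ is odd, $w_{\ell_i}=\epsilon_i$ in $\bT$. So $\bT$ is a direct factor of the $\Z_p$-algebra generated by the $T_q$ on $M^\epsilon$, and $I$ is generated by the elements $T_q-q-1$ for $q\nmid N$. The $T_q$ are semisimple, and no cusp form has the eigenvalues of $E$. Therefore $\bT$ is reduced and $\bT[1/p]=\Q_p\times\bT^0[1/p]$. Setting $\fa=\ker(\bT\to\bT^0)$, we get
\[
\fa=\Ann(I),\qquad I=\Ann(\fa),\qquad \pi(\fa)\neq0,\qquad I\xrightarrow{\sim}I^0 .
\]
Write $(-)^\vee=\Hom_{\Z_p}(-,\Z_p)$. A finite flat local $\Z_p$-algebra $A$ is Gorenstein if and only if $A^\vee$ is a cyclic $A$-module, and then $A^\vee\cong A$.

\begin{lem}
\label{lem:gor}
If $\bT$ is a complete intersection, then $I\cong(\bT^0)^\vee$. Consequently, $\bT^0$ is Gorenstein if and only if $I$ is principal.
\end{lem}
\begin{proof}
Complete intersections are Gorenstein, so $(\bT/\fa)^\vee=\bT^\vee[\fa]\cong\bT[\fa]=I$.
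\end{proof}

\subsection{The congruence number}

\begin{lem}
\label{lem:cong}
We have $\pi(\fa)\subset a_0(E)\Z_p$.
\end{lem}
\begin{proof}
Let $X$ be the Deligne--Rapoport model of $X_0(N)$ over $\Z_p$ (see \cite{DR73} or \cite[\S1]{Oht14}). It is a proper flat curve with geometrically connected, at worst nodal fibers, and $W$ acts on it. The cusps are disjoint sections through the smooth locus, and the Tate parameter is a formal coordinate along $\infty$. The dualizing sheaf $\Omega$ gives an exact sequence
\[
H^0(X,\Omega(\mathrm{cusps}))\xrightarrow{\mathrm{Res}}\Z_p^{\mathrm{cusps}}\to H^1(X,\Omega)\cong\Z_p .
\]
Thus the image of $\mathrm{Res}$ is saturated. It therefore consists of all tuples with sum zero, as it does after inverting $p$. View $\epsilon$ as a non-trivial character of $W$, and choose a differential $\eta$ with residue $\epsilon(w)$ at each cusp $w\infty$. Then $2^{-r-1}\sum_w\epsilon(w)w^*\eta$ is a form $F\in M^\epsilon$ with Fourier coefficients in $\Z_p$ and $a_0(F)=1$.

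Any $t\in\fa$ kills the cusp form $F-E/a_0(E)$, so $a_1(tF)=\pi(t)/a_0(E)$. This number lies in $\Z_p$, because the $T_q$ preserve integrality of Fourier coefficients.
\end{proof}

\begin{prop}
\label{prop:crit}
Let $A\onto\bT$ be a surjection of complete Noetherian local $\Z_p$-algebras (for example, the identity of $\bT$), and let $J$ be the preimage of $I$. If
\[
\#J/J^2\le\prod_{i=0}^r\#\Z_p/(1+\epsilon_i\ell_i),
\]
then equality holds, and $A\to\bT$ is an isomorphism of complete intersections.
\end{prop}
\begin{proof}
The Wiles--Lenstra criterion \cite[Criterion~I]{dSRS97} states that $\#J/J^2\ge\#\Z_p/\pi(\Ann(I))$, with equality exactly when $A\to\bT$ is an isomorphism of complete intersections. Now apply Lemma \ref{lem:cong}, recalling that $p\nmid24$.
\end{proof}

\subsection{Galois representations}
We begin with two familiar consequences of flatness.

\begin{lem}
\label{lem:flat}
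Let $V$ be a finite flat $\Z_p[G_p]$-module, each of whose composition factors is $\F_p(1)$ or $\F_p$.
\begin{enumerate}[leftmargin=2em]
\item We have $(\sigma-\kappa(\sigma))(\tau-1)V=0$ for all $\sigma,\tau\in I_p$.
\item If $V$ is the extension of $\F_p$ by $\F_p(1)$ given by the Kummer class of $u\in\Q_p^\times$, then $p$ divides the valuation of $u$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cW$ be a model of $V$. The closure of a composition series of $V$ filters $\cW$ with quotients $\mu_p$ and $\Z/p\Z$, since models over $\Z_p$ are unique for $p>2$ \cite[Thm.~3.3.3]{Ray74}. Hence the identity component $\cW^0$ has \'etale Cartier dual. So $I_p$ acts by $\kappa$ on the points of $\cW^0$ and trivially on those of $\cW/\cW^0$, which proves (1). In (2), the fiber of $\cW\to\Z/p\Z$ over $1$ is a $\mu_p$-torsor over $\Z_p$, and these are classified by $\Z_p^\times/\Z_p^{\times p}$.
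\end{proof}

Let $\Sigma$ be the set of $\Z_p$-algebra maps $\bT\to\overline\Q_p$, and let $L/\Q_p$ be a sufficiently large finite extension. Then $\bT$ is a subring of $L^\Sigma$.

\begin{prop}
\label{prop:rho}
There is a continuous representation
\[
\rho:G\to\GL_2(L^\Sigma),\qquad\rho(\sigma)=\begin{pmatrix}a_\sigma&b_\sigma\\c_\sigma&d_\sigma\end{pmatrix},
\]
with the following properties, in which $B$ and $C$ are the $\bT$-spans of the $b_\sigma$ and of the $c_\sigma$.
\begin{enumerate}[label=\textup{(P\arabic*)}, leftmargin=3em]
\item We have $\det\rho=\kappa$ and $\rho(\iota)=\sm{-1}001$. The modules $B$ and $C$ are finitely generated.
\item We have $a_\sigma\in\kappa(\sigma)+I$, $d_\sigma\in1+I$ and $BC\subset I$. The elements $d_\sigma-1$ generate $I$.
\item We have $c=0$ on $G_p$ and $d=1$ on $I_p$. In the flat case, the $G_p$-module of column vectors $\binom B\bT$ is flat.
\item If $\ell_i\ne p$ and $\sigma\in G_{\ell_i}$, then
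\begin{equation}
\label{eq:st}
(\rho(\sigma)-\psi_i(\sigma))(\rho(\gamma_i)-1)=0.
\end{equation}
\end{enumerate}
Moreover, the values of $\tr\rho$ generate $\bT$ as a $\Z_p$-algebra, and
\begin{equation}
\label{eq:Tq}
T_q=d_{\Fr_q}+q\,d_{\Fr_q^{-1}}\qquad\text{for every prime }q\nmid N.
\end{equation}
\end{prop}
\begin{proof}
We take $\rho=(\rho_f)_{f\in\Sigma}$, with $\rho_\pi=\kappa\oplus1$. Each $f\ne\pi$ is a newform of some level $N_f\mid N$, and $a_{\ell_i}(f)=-\epsilon_i$ when $\ell_i\mid N_f$ \cite{AL70}. By \cite[Thm.~3.1]{DDT}, its representation $\rho_f$ has determinant $\kappa$ and satisfies the following.
\begin{itemize}[leftmargin=2em]
\item At $q\nmid N_fp$, it is unramified and $\tr\rho_f(\Fr_q)=a_q(f)$.
\item If $\ell_i\mid N_f$ and $\ell_i\neq p$, then $\rho_f|_{G_{\ell_i}}\simeq\sm{\psi_i}*0{\psi_i\kappa^{-1}}$.
\item If $p\mid N_f$, then it is \emph{ordinary}, meaning that $\rho_f|_{G_p}\simeq\sm{\kappa\chi^{-1}}*0\chi$ with $\chi$ unramified, and $\chi(\Fr_p)=a_p(f)$.
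\item If $p\nmid N_f$, then its stable lattices are flat. If it is also ordinary, then $a_p(f)=\chi(\Fr_p)+p\chi(\Fr_p)^{-1}$.
\end{itemize}
This gives (P4): in each factor, either $\rho_f(\gamma_i)=1$, or the image of $\rho_f(\gamma_i)-1$ lies in the line on which $G_{\ell_i}$ acts by $\psi_i$.

By Chebotarev's theorem, $\tr\rho$ takes values in $\bT$, and every $\rho_f$ has residual semisimplification $\omega\oplus1$. If $p\nmid N_f$, Lemma \ref{lem:flat}(1) shows that $I_p$ acts by $\kappa$ on the $G_p$-stable subspace $\sum_{\tau\in I_p}(\rho_f(\tau)-1)L^2$. This subspace is a line because $\det\rho_f=\kappa$, so $\rho_f$ is ordinary. If $p\mid N_f$, then $\chi$ reduces to an unramified constituent of $\omega\oplus1$. Hence $a_p(f)=1$, and we are not in the flat case. Choose a basis for each $\rho_f$ in which $G_p$ is upper triangular, with unramified quotient, and $\iota$ is diagonal. As $G$ is compact, (P1) follows.

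Next, we have
\begin{equation}
\label{eq:entries}
2d_\sigma=\tr\rho(\sigma)+\tr\rho(\iota\sigma),\qquad a_\sigma=\kappa(\sigma)d_{\sigma^{-1}},\qquad c_\sigma b_\tau=d_{\sigma\tau}-d_\sigma d_\tau .
\end{equation}
So $d_\sigma$, $a_\sigma$ and $c_\sigma b_\tau$ lie in $\bT$, and the factor $\rho_\pi$ gives their values modulo $I$. Formula \eqref{eq:Tq} says that $T_q=\tr\rho(\Fr_q)$ if $q\ne p$, and is the formula for $a_p(f)$ above if $q=p$. It shows that the $d_\sigma-1$ generate $I$ and that the traces generate $\bT$. Finally, (P3) holds by our choice of bases, and because $\binom B\bT$ is a submodule of a sum of stable lattices in the $\rho_f$.
\end{proof}

\section{The entries of $\rho$}
\label{sec:entries}

In this section, we use (P1)--(P4) to find generators for $I$, $B$ and $C$, and relations among them. Put
\[
b_i=b_{\gamma_i},\qquad c_i=c_{\gamma_i},\qquad x_i=d_{\gamma_i}-1 .
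\]
If $\ell_i=p$, then $c_i=0$ and $x_i=0$ by (P3).

\subsection{Local relations}

\begin{lem}
\label{lem:local}
We have $b_ic_i\in I^2$ for all $i$. If $\ell_i\ne p$ and $\sigma\in G_{\ell_i}$, then
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=2em]
\item $b_\sigma c_i\equiv(\kappa(\sigma)-\psi_i(\sigma))\,x_i\pmod{I^2}$,
\item $(\kappa(\sigma)-\psi_i(\sigma))\,b_i\in IB$,
\item $(\psi_i(\sigma)-1)\,c_i\in IC$,
\item $b_ic_\sigma\equiv(\psi_i(\sigma)-1)\,x_i\pmod{I^2}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\ell_i\ne p$. Written out, \eqref{eq:st} is
\[
\begin{pmatrix}a_\sigma-\psi_i(\sigma)&b_\sigma\\c_\sigma&d_\sigma-\psi_i(\sigma)\end{pmatrix}
\begin{pmatrix}a_{\gamma_i}-1&b_i\\c_i&x_i\end{pmatrix}=0,
\]
where $a_{\gamma_i}-1$ and $x_i$ lie in $I$. By (P2), the $(1,2)$, $(2,1)$ and $(2,2)$ entries give (b), (c) and (d). Taking $\sigma=\gamma_i$ in (d) gives $b_ic_i\in I^2$. Then $\det\rho(\gamma_i)=1$ gives $a_{\gamma_i}-1\equiv-x_i\pmod{I^2}$, and the $(1,1)$ entry becomes (a).
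\end{proof}

\subsection{Global generators}

\begin{lem}
\label{lem:d}
The elements $x_i$ with $\epsilon_i=-1$ define a surjection
\[
\bigoplus_{\epsilon_i=-1}\Z_p/(\ell_i-1)\onto I/(I^2+BC).
\]
\end{lem}
\begin{proof}
Since $d_{\sigma\tau}=d_\sigma d_\tau+c_\sigma b_\tau$, the map $\sigma\mapsto d_\sigma-1$ is a homomorphism from $G$ to the finitely generated $\Z_p$-module $I/(I^2+BC)$. Its image spans this module by (P2), and it kills $I_p$ by (P3). As $\Q$ has no non-trivial unramified extension, the $x_i$ span. Let $\ell_i\ne p$, and take $\sigma=\sigma_i$ in Lemma \ref{lem:local}. If $\epsilon_i=1$, then (a) gives $2\ell_ix_i\in I^2+BC$. If $\epsilon_i=-1$, then (d) gives $(\ell_i-1)x_i\in I^2+BC$.
\end{proof}

We study $B$ and $C$ through their $\bT$-linear maps to $\F_p=\bT/\m$. By Nakayama's lemma, a subset generates if no non-zero such map vanishes on it.

\begin{lem}
\label{lem:b}
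Let $\beta:B\to\F_p$ be non-zero and $\bT$-linear. Then $\sigma\mapsto\beta(b_\sigma)$ is a Kummer cocycle of a number $u=\prod_{\epsilon_i=-1}\ell_i^{m_i}$, where some $m_i$ is prime to $p$.
\end{lem}
\begin{proof}
Since $b_{\sigma\tau}=a_\sigma b_\tau+b_\sigma d_\tau$, this function is a cocycle $G\to\F_p(1)$. It is non-zero and vanishes at $\iota$, so it is not a coboundary. It is therefore a Kummer cocycle of a product $u$ of powers of primes dividing $Np$, and $u$ is not a $p$-th power. If $\ell_i\ne p$ and $\epsilon_i=1$, then Lemma \ref{lem:local}(b) with $\sigma=\sigma_i$ gives $\beta(b_i)=0$, so $p$ divides the exponent of $\ell_i$ in $u$. In the flat case, the extension defined by the cocycle is a quotient of $\binom B\bT$. Then $p$ divides the exponent of $p$ in $u$, by (P3) and Lemma \ref{lem:flat}(2).
\end{proof}

Herbrand's theorem \cite[Thm.~6.17]{Was97} implies that the $\omega^{-1}$-eigenspace of the $p$-class group of $\Q(\zeta_p)$ is zero, because the Bernoulli number $B_2=1/6$ is a $p$-adic unit. Since tame inertia is cyclic, this also shows that the conditions of \S\ref{sssec:K} determine $K_i$: the compositum of two such fields would contain an unramified one.

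\begin{lem}
\label{lem:c}
\hfill
\begin{enumerate}[leftmargin=2em]
\item Let $\xi:C\to\F_p$ be non-zero and $\bT$-linear. Then $\sigma\mapsto\xi(c_\sigma)$ is a homomorphism on $\ker\omega$. It cuts out a degree $p$ extension $K_\xi/\Q(\zeta_p)$, Galois over $\Q$, with properties \textup{(a)} and \textup{(b)} of \S\ref{sssec:K}. This extension ramifies exactly above the $\ell_i$ with $\xi(c_i)\ne0$.
\item The $c_i$ generate $C$, and $(1+\epsilon_i\ell_i)c_i\in IC$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $c_{\sigma\tau}=c_\sigma a_\tau+d_\sigma c_\tau$, the function $\omega(\sigma)^{-1}\xi(c_\sigma)$ is a cocycle $G\to\F_p(-1)$. It is non-zero and vanishes at $\iota$, so it is not a coboundary. As $\ker\omega$ has index prime to $p$, the restriction to $\ker\omega$ is a non-zero equivariant homomorphism. Now (1) follows, because $c=0$ on $G_p$.

By Herbrand's theorem, $K_\xi/\Q(\zeta_p)$ ramifies somewhere. So no non-zero $\xi$ kills all the $c_i$, and they generate $C$. The relation is Lemma \ref{lem:local}(c) with $\sigma=\sigma_i$, and is trivial if $\ell_i=p$.
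\end{proof}

\section{The case $\epsilon=(-1,1,\dots,1)$}

In this section, we prove Theorem \ref{thm:main}. Let $Y$ be the image of $BC$ in $I/I^2$. Let $x\in I/I^2$ be the class of $x_0$, and let $y_i\in Y$ be the class of $b_0c_i$.

\subsection{The module $I/I^2$}

\begin{lem}
\label{lem:bound1}
We have $y_0=0$. The elements $y_1,\dots,y_r$ and $x$ define surjections
\[
\bigoplus_{i=1}^r\Z_p/(\ell_i+1)\onto Y,\qquad\Z_p/(\ell_0-1)\onto(I/I^2)/Y .
\]
\end{lem}
\begin{proof}
If $p\nmid m$, a Kummer cocycle of $\ell_0^m$ is non-zero at $\gamma_0$. So $b_0$ generates $B$, by Lemma \ref{lem:b}. Lemma \ref{lem:c}(2) then shows that the $y_i$ span $Y$, and that $(\ell_i+1)y_i=0$ for $i\ge1$. Lemma \ref{lem:local} gives $y_0=0$. The second surjection is Lemma \ref{lem:d}.
\end{proof}

\begin{thm}
\label{thm:ci}
The ring $\bT$ is a complete intersection, and both maps in Lemma \ref{lem:bound1} are isomorphisms.
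\end{thm}
\begin{proof}
The lemma gives the inequality of Proposition \ref{prop:crit} for $A=\bT$. Since equality must hold, neither map has a kernel.
\end{proof}

\subsection{The number of generators of $I$}

\begin{thm}
\label{thm:gens}
We have $\dim_{\F_p}I/\m I=s+\delta$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:ci}, the $y_i$ with $i\in\cS$ form a basis of $Y/pY$, and the other $y_i$ are zero. If $\ell_0\not\equiv1\pmod p$, then $I/I^2=Y$ and $\delta=0$, and we are done.

Suppose that $\ell_0\equiv1\pmod p$, and let $z\in Y$ be the class of $b_0c_{\sigma_0}$. Lemma \ref{lem:local}(d) with $\sigma=\sigma_0$ says that $(\ell_0-1)x=z$. By Theorem \ref{thm:ci}, the annihilator of $x$ modulo $Y$ is exactly $(\ell_0-1)\Z_p$. Hence
\[
I/I^2\cong(\Z_p\oplus Y)/\langle(\ell_0-1,-z)\rangle,\qquad I/\m I\cong\F_p\oplus Y/(pY+\Z_pz).
\]
The last space has dimension $s+1$ if $z\in pY$, and dimension $s$ otherwise.

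For $i\in\cS$ and $c\in C$, let $\xi_i(c)$ be the $y_i$-coordinate of $b_0c$ in $Y/pY$. Then $\xi_i(c_i)=1$, and $\xi_i(c_j)=0$ for all $j\ne i$. Lemma \ref{lem:c}(1) gives $K_{\xi_i}=K_i$. The prime $\ell_0$ is unramified in $K_i$ and $\sigma_0\in\ker\omega$, so $\ell_0$ splits completely in $K_i$ if and only if $\xi_i(c_{\sigma_0})=0$. These numbers are the coordinates of $z$ in $Y/pY$. Therefore $z\in pY$ if and only if $\delta=1$.
\end{proof}

\section{The case $\epsilon=(-1,-1)$}

In this section, we work under the hypotheses of Theorem \ref{thm:two}.

\subsection{The module $I/I^2$}

\begin{lem}
\label{lem:bound2}
We have $BC\subset I^2$. Hence $x_0$ and $x_1$ define a surjection $\Z_p/(\ell_0-1)\oplus\Z_p/(\ell_1-1)\onto I/I^2$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:c}(2), the $c_i$ with $\ell_i\equiv1\pmod p$ generate $C$. Fix such an $i$. Our hypothesis implies that $\ell_0^{m_0}\ell_1^{m_1}$ is a $p$-th power in $\Q_{\ell_i}$ only if $p$ divides $m_0$ and $m_1$. So, by Lemma \ref{lem:b}, the $b_\sigma$ with $\sigma\in G_{\ell_i}$ generate $B$. Here $\psi_i=\kappa|_{G_{\ell_i}}$, so Lemma \ref{lem:local}(a) gives $Bc_i\subset I^2$. The second claim follows from Lemma \ref{lem:d}.
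\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}
\label{subsec:proof two}
(1) By Proposition \ref{prop:crit}, the ring $\bT$ is a complete intersection and the surjection of Lemma \ref{lem:bound2} is bijective. As $BC\subset I^2$, the map $\sigma\mapsto d_\sigma-1$ is a surjective homomorphism $G\to I/I^2$, unramified at $p$. By the Kronecker--Weber theorem, it factors through $(\Z/N\Z)^\times\otimes\Z_p$, which has the same order as $I/I^2$. The image of $T_q-q-1$ is given by \eqref{eq:Tq}.

(2) The claim about generators follows from (1). Let $\bT_{\ell_0}$ be the analogue of $\bT$ for level $\ell_0$ and sign $-1$. Restriction to the oldforms $g(z)-\ell_1g(\ell_1z)$ gives a map $\bT\to\bT_{\ell_0}$. It respects the traces of Galois elements, by Chebotarev's theorem, so it is surjective by Proposition \ref{prop:rho}. Since $\#I/I^2=\#\Z_p/(\ell_0-1)$, Proposition \ref{prop:crit} in level $\ell_0$ shows that it is an isomorphism. So every $f\in\Sigma$ comes from level $\ell_0$.

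(3) By (1), the elements $x_0,x_1$ form a minimal generating set of $I$. So $\bT^0$ is not Gorenstein, by Lemma \ref{lem:gor}. Suppose that no $f\in\Sigma$ is a newform of level $N$. Then each $\rho_f$ is unramified at $\ell_0$ or at $\ell_1$, so $x_0x_1=0$. As $\bT$ is reduced, $I=x_0\bT\oplus x_1\bT$. But $I^\vee\cong\bT^0$ is a cyclic module over a local ring, so it is indecomposable. This is a contradiction. \qed

\appendix

\section{Comparison with the pseudodeformation ring}
\label{app:R}

In this appendix, we show that the same bounds give the $R=\bT$ theorems of \cite[\S\S5--6]{WWE21}.

\subsection{The ring $R$}
Consider two-dimensional Cayley--Hamilton representations $\varrho:G\to\cE^\times$, in the sense of \cite{Che14}, whose residual pseudorepresentation is that of $\omega\oplus1$. Impose the following conditions.
\begin{enumerate}[label=(\roman*), leftmargin=2.5em]
\item The determinant is $\kappa$.
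\item If $\ell_i\ne p$, then $(\varrho(\sigma)-\psi_i(\sigma))(\varrho(\tau)-(\psi_i\kappa^{-1})(\tau))=0$ whenever $\sigma,\tau\in G_{\ell_i}$ and one of them lies in $I_{\ell_i}$.
\item In the flat case, $\cE$ is flat as a left $G_p$-module. Otherwise $\varrho$ is ordinary, that is,
\begin{equation}
\label{eq:ord}
(\varrho(\sigma)-\kappa(\sigma))(\varrho(\tau)-1)=0\qquad\text{for all }\sigma,\tau\in I_p.
\end{equation}
\end{enumerate}
These are the conditions of \cite[\S1.9]{WWE21}. We make (i) part of the definition, and we take ``ordinary'' to mean upper triangular with unramified quotient, as in \cite[\S3.7]{WWE21}; the proof below shows that \eqref{eq:ord} amounts to this.

By \cite[\S2]{WWE19}, there is a universal such $\varrho$. Its scalar ring $R$ is a complete Noetherian local ring, topologically generated over $\Z_p$ by traces. Its algebra $\cE$ is a finitely generated $R$-module, spanned by $\varrho(G)$. The proof of Proposition \ref{prop:rho} shows that $\rho:G\to\sm{\bT}BC{\bT}^\times$ satisfies (i)--(iii), so there is a surjection $R\onto\bT$.

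\subsection{The isomorphism $R\cong\bT$}

\begin{thm}
Under the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:two}, the map $R\to\bT$ is an isomorphism.
\end{thm}
\begin{proof}
Let $J\subset R$ be the preimage of $I$. As traces generate $R$, the elements $\tr\varrho(\sigma)-\kappa(\sigma)-1$ generate $J$. The proofs in \S\ref{sec:entries} and those of Lemmas \ref{lem:bound1} and \ref{lem:bound2} use only (P1)--(P4), matrix multiplication, and the fact that $\bT$ is complete Noetherian local with $\bT/I=\Z_p$. So it suffices to verify (P1)--(P4) for $(\varrho,R,J)$. Those lemmas then bound $\#J/J^2$, and Proposition \ref{prop:crit} applies.

First, \eqref{eq:ord} holds in the flat case too. Indeed, on a composition factor of a finite quotient of $\cE$, every $\sigma\in G_p$ satisfies $(\sigma-\omega(\sigma))(\sigma-1)=0$. So $\ker\omega$ acts through a normal $p$-subgroup, hence trivially, and the factor is $\F_p(1)$ or $\F_p$. Thus Lemma \ref{lem:flat}(1) applies.

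Taking $\sigma=\tau=\iota$ in \eqref{eq:ord} gives $\varrho(\iota)^2=1$. As $\varrho(\iota)$ has determinant $-1$, it has trace $0$. Hence $e_1=(1-\varrho(\iota))/2$ and $e_2=(1+\varrho(\iota))/2$ are complementary idempotents of trace $1$. The polarized Cayley--Hamilton identity
\[
uv+vu-\tr(u)v-\tr(v)u+\tr(u)\tr(v)-\tr(uv)=0,
\]
with $v=e_j$ and $u\in e_j\cE e_j$, gives $u=\tr(u)e_j$. So the trace identifies $e_j\cE e_j$ with $R$, and
\[
\cE=\begin{pmatrix}R&e_1\cE e_2\\e_2\cE e_1&R\end{pmatrix}.
\]
Under this identification, off-diagonal entries satisfy $bc=cb$, and the trace and determinant are given by the usual formulas.

Now (P1) and (P4) are immediate. The identities \eqref{eq:entries} hold for $\varrho$, and with the above generators of $J$ they give (P2). Taking $\sigma=\iota$ in \eqref{eq:ord} shows that the bottom row of $\varrho(\tau)$ is $(0,1)$ for $\tau\in I_p$. For $g\in G_p$, the bottom row of $\varrho(g)\varrho(\iota)=\varrho(g\iota g^{-1})\varrho(g)$ then gives $-c_g=c_g$, so $c_g=0$. In the flat case, the second column $\cE e_2$ is a direct summand of $\cE$, so it is flat. This proves (P3).
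\end{proof}

\end{document}
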